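\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sg}{S_{\mathrm{gen}}}
\newcommand{\pd}{\partial}
\newcommand{\sixj}[6]{\begin{Bmatrix}#1&#2&#3\\#4&#5&#6\end{Bmatrix}}

\title{A note on strong subadditivity and the bulk interpretation\\ of the quantum extremal surface formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In AdS$_3$ gravity, the area term of the quantum extremal surface formula has been interpreted as the entanglement entropy of $\SL_q^+(2,\mathbb R)$ edge modes. That interpretation was developed for one entangling surface at a time. We extend it to surfaces that cross, whose area operators do not commute. On a Cauchy slice of any fixed topology, we show that the edge modes define a local partial trace: discarding a bulk region is the same operation whether or not a neighboring region is kept. The only condition on the regions is topological. It follows that the generalized entropy is strongly subadditive in any state and at any central charge $c>25$, with no semiclassical approximation. The mechanism is that the Virasoro crossing kernels remain unitary when they are read in a second channel. Conversely, locality fixes the density of edge states to be the quantum dimension $\dim_q p$, including its normalization. We apply these results to the minimal wedges of boundary intervals.
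\end{abstract}

\section{Introduction}

The quantum extremal surface (QES) formula \cite{RT,HRT,FLM,EW} determines the entropy of a boundary region $A$ through a competition between the bulk regions $X$ anchored on it:
\begin{align}\label{QES}
S_A=\min\,\underset{X}{\mathrm{ext}}\;\Sg(X),\qquad \Sg(X)=\frac{\langle\mathrm{Area}(\pd X)\rangle}{4G}+S_{\rm bulk}(X).
\end{align}
One would like to think of $\Sg(X)$ as the von Neumann entropy of $X$ itself, with the area term supplied by degrees of freedom living on $\pd X$. In AdS$_3$ this was made concrete by Mertens, Sim\'on and Wong for the two sided BTZ black hole \cite{MSW}, and by Wong for a single interval in the vacuum \cite{Wong}. They found
\begin{align}\label{vN}
\Sg(X)=-\tr_X\rho_X\log\rho_X ,
\end{align}
where the trace includes edge modes in representations $p$ of $\SL_q^+(2,\mathbb R)$, counted by the quantum dimension $\dim_q p$. The purpose of this note is to show that \eqref{vN} holds consistently for many surfaces at once, including surfaces that cross.

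\paragraph{Crossing surfaces and the locality of the partial trace}
For a single surface, \eqref{vN} is a weak constraint. Any positive function of $p$ can be declared to be a density of edge states, and its logarithm then appears in the entropy. An entanglement entropy has much more structure, because the density matrices of overlapping regions are marginals of one state. The sharpest expression of this is strong subadditivity.

In semiclassical gravity, strong subadditivity is obtained for the two terms of $\Sg$ separately. The areas obey it by cutting and pasting surfaces \cite{HT}, and the bulk entropy obeys it by the theorem of Lieb and Ruskai \cite{LR}. Neither step is available at finite $G$. The areas of crossing surfaces do not commute, so there is no definite geometry to cut and paste. The edge modes of two crossing cuts are also not given as tensor factors of any common Hilbert space.

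We will instead compare the two cuts directly. Let $X$ and $Y$ be regions of a Cauchy slice, with $W=X\cap Y$ and $U=X\cup Y$. We say that $X$ and $Y$ are in \emph{essential position} if neither $W$ nor the complement of $U$ has a component that is a disk, or an annulus away from the asymptotic boundary. The boundaries $\pd X$ and $\pd Y$ may have any number of components and crossings. Write $\cM_X$ for the operator algebra of $X$, and $\Tr_{X\to W}$ for the partial trace defined by the edge modes. Our main result is that for regions in essential position
\begin{align}\label{local}
\boxed{\;\Tr_{U\to Y}(\xi)=\Tr_{X\to W}(\xi)\qquad\text{for every positive }\xi\in\cM_X .\;}
\end{align}
Both sides discard the region $X\setminus Y$, the left side in the presence of $Y\setminus X$ and the right side in its absence. On a tensor product this would be trivial. Here it is a nontrivial property of the Virasoro crossing kernels. From it we derive
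\begin{align}\label{SSA}
\boxed{\;\Sg(X)+\Sg(Y)\;\geq\;\Sg(X\cap Y)+\Sg(X\cup Y)\;}
\end{align}
for every state in which the four entropies are finite, exactly in $c$. We also show a converse: $\dim_q p$ is the only density of edge states for which \eqref{local} holds.

\paragraph{Summary of previous results and outline}
The identification of the area with $\log\dim_q p$ goes back to McGough and Verlinde \cite{MV}. After \cite{MSW,Wong}, the edge mode phase space was derived by Mertens and Wu \cite{MW}. Replica formulas with one factor of $\dim_q p$ for each component of the surface were obtained for multi-boundary black holes by Bao, Geng and Jiang \cite{BGJ}, and for several intervals by Geng, Hung and Jiang \cite{GHJ}. Lin \cite{Lin} wrote the entropies of two intervals and of excited states in this form, and interpreted the remaining term as an entropy in Virasoro TQFT. Balasubramanian and Cummings \cite{BC1,BC2} obtained the analogous formula canonically for non-compact topological tensor networks, which describe a large level limit, and derived a minimization over cuts from random matter. We therefore regard the entropy formula for one general cut as known.

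Less is known about crossing cuts. Non-commuting area operators were studied in finite group models by Akers, Soni and Wei \cite{ASW}. Sahu, van der Heijden, Van Raamsdonk and Zibakhsh \cite{SHRZ} proposed that strong subadditivity of the generalized entropy reflects a commuting square of bulk algebras, and examined this in tensor networks \cite{SHRZ2}. Equation \eqref{local} realizes a version of that proposal in gravity, with operator valued weights in place of conditional expectations. Such weights appear in related settings in \cite{BC1,CFW}. We also borrow two ideas from operator algebras. Commuting squares imply strong subadditivity \cite{Petz,GJL}, and they correspond to matrices that are unitary in two directions \cite{Ocneanu}. To our knowledge, \eqref{local} and \eqref{SSA} have not been established before for gravity at finite $G$.

In section \ref{sec:review} we collect what we need from Virasoro TQFT and define the subregion traces. Section \ref{sec:local} derives \eqref{local}, using one kernel identity that is worked out in appendix \ref{app}. In section \ref{sec:SSA} we deduce \eqref{SSA} and apply it to the QES formula. Section \ref{sec:unique} gives the converse. As in \cite{MSW,Wong}, the topology is fixed throughout and the mapping class group is not gauged.

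\section{Review: gravitational edge modes on a general Cauchy slice}
\label{sec:review}

\subsection{The bulk Hilbert space}

We work with one chiral sector, with $c=1+6Q^2$, $Q=b+b^{-1}$ and $b$ real. Virasoro representations $V_p$ have weights $h_p=p^2+Q^2/4$ with $p>0$. For $q=e^{i\pi b^2}$, the quantum dimension is the vacuum row of the modular $S$ matrix,\footnote{This is the normalization for which $\chi_0(-1/\tau)=\int_0^\infty dp\,D_p\,\chi_p(\tau)$. The constant is unimportant for a single cut and is quoted differently in \cite{Wong}. It will matter for us.}
\begin{align}\label{Dp}
D_p\equiv\dim_q p=4\sqrt2\,\sinh(2\pi bp)\sinh(2\pi b^{-1}p).
\end{align}
All labels below are integrated over $(0,\infty)$ with Lebesgue measure. The non-chiral theory is the tensor product of two such sectors, with $D_p$ replaced by $D_pD_{\bar p}$. Our arguments apply to it without change.

Let $\Sigma$ be a compact oriented surface whose boundary circles are asymptotic boundaries. We assume that $\Sigma$ is an annulus or has negative Euler characteristic. Its Hilbert space is obtained by quantizing Teichm\"uller space \cite{Teschner,TV2,CEZ}. We cut $\Sigma$ along closed curves into pairs of pants and \emph{collars}, a collar being an annulus between a cut and an asymptotic boundary. Each cut carries a label $p$. A pair of pants contributes a factor $\mathbb C$, a collar contributes $V_p$, and $\cH(\Sigma)$ is the direct integral over the labels. For the annulus this gives the two sided Hilbert space $\int^\oplus dp\,V_p\otimes V_p^*$ of \cite{MSW}.

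Call a subsurface \emph{stable} if none of its components is a disk, or an annulus without an asymptotic boundary. These are the subsurfaces that can be built from pants and collars. A \emph{region} is a subsurface $X$, defined up to isotopy, such that $X$ and its complement $\bar X$ are both stable. We allow $X=\emptyset$ and $X=\Sigma$. By $\pd X$ we always mean the curves separating $X$ from $\bar X$. They are non-contractible and mutually non-isotopic, so they can be included in a decomposition of $\Sigma$. Hence
\begin{align}\label{fact}
\cH(\Sigma)=\int^\oplus d\mathbf p\;\cH(X;\mathbf p)\otimes\cH(\bar X;\mathbf p),
\end{align}
with one label for each curve in $\pd X$. In this language, $X$ and $Y$ are in essential position if their boundaries are transverse and both $X\cap Y$ and $\bar X\cap\bar Y$ are stable. Corners are always understood to be rounded.

\subsection{The crossing kernels}
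\label{sec:kernels}

Different decompositions of $\Sigma$ are related by unitary maps that satisfy the Moore--Seiberg relations. We take the following properties of these maps from the literature \cite{PT,TV1,TV2,Eberhardt}. They are written in orthonormal bases, which is the Racah--Wigner normalization reviewed in \cite{Hartman}.

\begin{enumerate}
\item On a four holed sphere, let $s$ be a curve enclosing the holes $p_1,p_2$, and let $t$ be a curve enclosing $p_2,p_3$ that meets $s$ twice. The two bases are related by the unitary kernel
\begin{align}\label{F}
\sqrt{D_sD_t}\,\sixj{p_1}{p_2}{s}{p_3}{p_4}{t}.
\end{align}
The $6j$ symbol is real, and it is real analytic in its labels.

\item The $6j$ symbol has tetrahedral symmetry. It is invariant under permutations of its columns, and under exchanging the upper and lower entries of any two columns. Consequently it defines a unitary kernel between the two entries $u,v$ of \emph{any} column, once it is multiplied by $\sqrt{D_uD_v}$.

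\item It obeys the pentagon identity
\begin{align}\label{pent}
\int dv\,D_v\sixj{p_1}{p_2}{v}{p_3}{p_4}{j}\sixj{p_3}{p_4}{v}{p_5}{p_6}{k}\sixj{p_5}{p_6}{v}{p_2}{p_1}{u}
=\sixj{j}{k}{u}{p_5}{p_1}{p_4}\sixj{j}{k}{u}{p_6}{p_2}{p_3}.
\end{align}

\item On a one holed torus with boundary label $v$, the bases of two curves $x,y$ that meet once are related by a unitary kernel. It equals a phase depending on $v$ times a real kernel $\hat S_{xy}[v]$, and
\begin{align}\label{SF}
e^{-i\pi h_v/2}\,\hat S_{xy}[v]=\sqrt{D_xD_y}\int du\,D_u\,e^{2\pi i(h_u-h_x-h_y)}\sixj{x}{x}{v}{y}{y}{u}.
\end{align}
The integral is of Fresnel type, and is defined by inserting $e^{-\epsilon u^2}$ and sending $\epsilon\to0$.

\item A Dehn twist about a curve labelled $p$ acts by $e^{\pm2\pi ih_p}$. Changing the marking of a pair of pants multiplies the basis by a phase $e^{i\pi(\pm h_{p_1}\pm h_{p_2}\pm h_{p_3})}$, and the framing anomaly gives constant phases.
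\end{enumerate}
Every phase in the last item is a product of phases that each depend on one label. Such a product does not affect whether a kernel is unitary, however its labels are divided into inputs and outputs. We will write $\simeq$ for equality up to these phases.

\subsection{Subregion algebras and the generalized entropy}

The construction of \cite{MSW,Wong} attaches a quantum group representation to each curve of $\pd X$. Gauge invariant operators act on it as the identity, whose trace is defined to be $\dim_qp$. This rule is all that we need from the edge modes. It equips the algebra of $X$ with a trace:
\begin{align}\label{tau}
\cM_X=\int^\oplus d\mathbf p\;B\big(\cH(X;\mathbf p)\big),\qquad
\tau_X(\xi)=\int d\mathbf p\;D(\pd X)\,\tr_{\cH(X;\mathbf p)}\xi(\mathbf p).
\end{align}
Here $D(\pd X)=\prod_iD_{p_i}$ is the product over the curves of $\pd X$. A state $\omega$ on $\cH(\Sigma)$, pure or mixed, has a density matrix $\rho_X$ defined by $\omega(\xi)=\tau_X(\rho_X\xi)$. Let $P(\mathbf p)$ be the probability density of the labels, and let $\hat\rho_{\mathbf p}$ be the normalized state on $\cH(X;\mathbf p)$. Then $\rho_X(\mathbf p)=P(\mathbf p)\hat\rho_{\mathbf p}/D(\pd X)$, and
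\begin{align}\label{Sgen}
\Sg(X)\equiv-\tau_X(\rho_X\log\rho_X)
=\Big\langle\sum_i\log D_{p_i}\Big\rangle+\int d\mathbf p\,P(\mathbf p)\Big[S(\hat\rho_{\mathbf p})-\log P(\mathbf p)\Big].
\end{align}
We say that the entropy is finite if $\tau_X(\rho_X|\log\rho_X|)<\infty$. In a pure state $\Sg(X)=\Sg(\bar X)$.

The label $p$ measures the length $\ell=4\pi bp$ of the geodesic in the class of the curve, in AdS units. For $b\to0$ at fixed $\ell$ we have $\log D_p\approx c\ell/12=\ell/8G$. The two chiralities together give $\ell/4G$, so the first term in \eqref{Sgen} is the area term.

\paragraph{Shrinkability}
The entropy \eqref{Sgen} agrees with the one defined by the Euclidean replica trick \cite{LM}. The argument is the usual surgery \cite{DFLN}, whose gravitational forms appear in \cite{MSW,Wong,BGJ,GHJ,Lin}. Suppose that a path integral prepares a state with components $\psi(\mathbf p)$ in \eqref{fact}, viewed as matrices. Let $M_n$ be the replica manifold branched over $\pd X$, and remove a tube around each branch curve.

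On the state, removing half of each tube is a linear map that commutes with $\cM_X$ and $\cM_{\bar X}$. It therefore multiplies $\psi(\mathbf p)$ by a state independent function $\nu(\mathbf p)$. Filling the tubes back in, with the replica circle contractible, weights each label by $D_p$. Thus $Z(M_n)=\int d\mathbf p\,D(\pd X)\tr(|\nu|^2\psi\psi^\dagger)^n$. At $n=1$ this must be the norm for every $\psi$, which gives $|\nu|^2=1/D(\pd X)$. For a normalized state we conclude that
\begin{align}
Z(M_n)=\tau_X(\rho_X^n).
\end{align}
The single interval of \cite{Wong} is the case in which $\Sigma$ is an annulus, $X$ is one collar, and $\rho_X\propto e^{-2\pi^2L_0/l}$, with $l$ the regulated length of the interval.

\paragraph{Partial traces}
If $W\subset X$ are regions, we can cut along both boundaries, so $\cM_W\subset\cM_X$. Denote the labels on $\pd W$ and $\pd X$ by $\mathbf a$ and $\mathbf x$. For positive $\xi\in\cM_X$ we define
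\begin{align}\label{ptr}
\big(\Tr_{X\to W}\xi\big)(\mathbf a)=\int d\mathbf x\;\frac{D(\pd X)}{D(\pd W)}\;\tr_{\cH(X\setminus W)}\langle\mathbf a|\xi(\mathbf x)|\mathbf a\rangle .
\end{align}
A curve common to both boundaries carries a single label, which is not integrated. Like the ordinary partial trace in infinite dimensions, \eqref{ptr} can be unbounded or infinite. It is the unique normal operator valued weight \cite{Haagerup} satisfying
\begin{align}\label{dual}
\tau_W\big(\Tr_{X\to W}(\xi)\,\zeta\big)=\tau_X(\xi\zeta)\qquad\text{for all positive }\zeta\in\cM_W .
\end{align}
Here and below, the trace of a product of two positive operators means $\tau(\zeta^{1/2}\xi\zeta^{1/2})\in[0,\infty]$. By \eqref{dual}, successive partial traces compose, and $\Tr_{X\to W}\rho_X=\rho_W$.

\section{The partial trace in the presence of a crossing surface}
\label{sec:local}

We now derive \eqref{local} in three steps. We first reduce it to the case in which $X$ and $Y$ each differ from $W$ by one band. We then show that this case is equivalent to the unitarity of a crossing kernel in a second channel. Finally we check that unitarity for the five possible arrangements of two bands.

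\subsection{Reduction to two bands}
\label{sec:reduce}

Consider two ways of enlarging a region. A \emph{band step} attaches a rectangle along two opposite sides, which we call its feet. Up to isotopy, this glues on a pair of pants. A \emph{closed step} adds a stable surface, each of whose boundary curves either is a whole boundary curve of the region or is disjoint from the region. Both steps preserve stability: a band lowers the Euler characteristic, and stable surfaces glued along circles are stable.

Let $X$ and $Y$ be in essential position. We claim that $X$ is obtained from $W$ by a sequence of such steps. Let $C$ be a component of $X\setminus Y$. It borders $W$ along pieces of $\pd Y$ and borders $\bar U$ along pieces of $\pd X$. These pieces meet at corners, which are crossing points of the two boundaries.

\begin{enumerate}
\item Suppose that $C$ has no corners. It is not a disk, because the curves of $\pd X$ and $\pd Y$ are non-contractible. If it is an annulus away from infinity, then one of its ends lies on $\pd X$ and the other on $\pd Y$, since otherwise it would be a component of $X$ or of $\bar Y$. Adding it is then an isotopy. In all other cases $C$ is stable, and we add it in one closed step.

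\item Suppose that $C$ has corners. We first add a collar of each asymptotic boundary in $C$, by closed steps. What remains of $C$ is a connected cobordism whose incoming and outgoing boundaries are both nonempty. Its handles of index $0$ and $2$ can therefore be cancelled, and it is built from bands alone.
\end{enumerate}

This gives a chain $W=X_0\subset X_1\subset\dots\subset X_k=X$. In the same way we obtain $W=Y_0\subset\dots\subset Y_{k'}=Y$. The two sequences of steps take place in disjoint parts of $\Sigma$, so we can form the grid
\begin{align}
Z_{i,j}=X_i\cup Y_j,\qquad Z_{k,0}=X,\quad Z_{0,k'}=Y,\quad Z_{k,k'}=U .
\end{align}
Each $Z_{i,j}$ is stable, because it is built by steps from the stable surface $W$. Its complement is built from the stable surface $\bar U$ by running the remaining steps backwards. A band run backwards is again a band, so the complement is stable too. Thus every $Z_{i,j}$, and in particular $W$ and $U$, is a region.

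It suffices to prove \eqref{local} for each elementary square of the grid, where it reads
\begin{align}\label{elem}
\Tr_{Z_{i+1,j+1}\to Z_{i,j+1}}(\xi)=\Tr_{Z_{i+1,j}\to Z_{i,j}}(\xi),\qquad \xi\in\cM_{Z_{i+1,j}} .
\end{align}
Indeed, induction on $j$ then shows that $\Tr_{Z_{i+1,k'}\to Z_{i,k'}}$ agrees with $\Tr_{X_{i+1}\to X_i}$ on $\cM_{X_{i+1}}$. Composing these equalities over $i$ gives \eqref{local}.

From now on we let $W,X,Y,U$ denote the corners of one elementary square. Suppose that no curve of $\pd W$ is touched by both steps, as is always the case when one of them is a closed step. Then all four boundaries can be made disjoint, and the two added pieces involve different labels and different tensor factors. An operator in $\cM_X$ acts trivially on the piece added by the $Y$ step. The two sides of \eqref{elem} are then the same integral \eqref{ptr}. We are left with two bands that have feet on a common curve.

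\subsection{Unitarity in the second channel}
\label{sec:criterion}

Divide the labels on the four boundaries into three groups. Let $r$ denote all the labels on $\pd X$ or $\pd Y$. Let $a$ denote the remaining labels on $\pd W$, and $z$ the remaining labels on $\pd U$. The surface $U\setminus W$ has two pants decompositions, one through $\pd X$ and one through $\pd Y$. Let $K(z,a;r)$ be the crossing kernel between them. By construction $K$ is unitary between the labels of $\pd X$ and those of $\pd Y$ that are interior to $U\setminus W$. Now define
\begin{align}\label{Kt}
\tilde K(z,a;r)=\left[\frac{D(\pd W)\,D(\pd U)}{D(\pd X)\,D(\pd Y)}\right]^{1/2}K(z,a;r).
\end{align}
We claim that \eqref{local} holds if and only if $\tilde K$ is an isometry \emph{from $a$ to $z$} at fixed $r$.

To see this, write the positive operator in \eqref{local} as $\xi\xi^\dagger$ with $\xi\in\cM_X$, and pair both sides with $\eta^\dagger\eta$ for $\eta\in\cM_Y$. Using \eqref{dual}, equation \eqref{local} becomes
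\begin{align}\label{pair}
\tau_U\big(\xi^\dagger\eta^\dagger\eta\,\xi\big)=\tau_W\Big(\Tr_{Y\to W}(\eta^\dagger\eta)\;\Tr_{X\to W}(\xi\xi^\dagger)\Big).
\end{align}
Since partial traces are normal, we may take $\xi$ and $\eta$ to have square integrable kernels.

A pair of pants has a one dimensional Hilbert space. So $\cH(X)$ is just the direct integral of $\cH(W)$ over the labels of $\pd W$ that are not on $\pd X$, and likewise for $\cH(Y)$. We can therefore resolve $\xi$ on its left and $\eta$ on its right into maps
\begin{align}
\xi(r,a):\cH(X)\to\cH(W),\qquad \eta(r,a):\cH(W)\to\cH(Y),
\end{align}
where each Hilbert space is taken at the given values of the labels.

On the right side of \eqref{pair}, the two partial traces supply the weights $D(\pd X)/D(\pd W)$ and $D(\pd Y)/D(\pd W)$, and $\tau_W$ supplies $D(\pd W)$. Each label in $r$ and $a$ is integrated exactly once. With $\|\cdot\|$ the Hilbert--Schmidt norm, the result is
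\begin{align}\label{RHS}
\int dr\,da\;\|\Phi(r,a)\|^2,\qquad \Phi(r,a)\equiv\left[\frac{D(\pd X)D(\pd Y)}{D(\pd W)}\right]^{1/2}\eta(r,a)\,\xi(r,a).
\end{align}

On the left side we need the kernel of $\eta\xi$ on $\cH(U)$. We take the input in the decomposition through $\pd X$ and the output in the decomposition through $\pd Y$, so the change of basis $K$ sits between $\xi$ and $\eta$. The operator $\xi$ is diagonal in the labels of $\pd X$, so these are fixed by the input. Similarly the labels of $\pd Y$ are fixed by the output. Only $a$ is integrated, and the kernel is $\int da\,K\,\eta(r,a)\xi(r,a)$. The left side of \eqref{pair} is therefore
\begin{align}\label{LHS}
\int dr\,dz\;D(\pd U)\,\Big\|\int da\,K(z,a;r)\,\eta(r,a)\xi(r,a)\Big\|^2
=\int dr\,dz\;\Big\|\int da\,\tilde K(z,a;r)\,\Phi(r,a)\Big\|^2 .
\end{align}
This equals \eqref{RHS} if $\tilde K$ is an isometry. The converse holds because we can localize $\Phi$ near any value of $r$ and give it any profile in $a$.

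\subsection{The five configurations}
\label{sec:five}

Let $\alpha$ and $\beta$ be the bands added in $X$ and $Y$. A band either joins two curves of $\pd W$ or splits one curve in two. If both bands split the same curve, their feet may or may not alternate around it. Up to exchanging the two bands, this leaves the following possibilities. We list only the curves that are affected.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c|c|c}
 & bands & $\pd W$ & $\pd X$ & $\pd Y$ & $\pd U$\\ \hline
(i) & $\alpha$ joins $e_1$ to $a$, $\beta$ joins $a$ to $e_2$ & $e_1,a,e_2$ & $s,e_2$ & $e_1,t$ & $z$\\
(ii) & $\alpha$ joins $e_1$ to $a$, $\beta$ splits $a$ & $e_1,a$ & $s$ & $e_1,t,e_2$ & $z,e_2$\\
(iii) & both split $a$, feet not alternating & $a$ & $s,e_1$ & $t,e_2$ & $e_1,z,e_2$\\
(iv) & both join $a_1$ to $a_2$ & $a_1,a_2$ & $s$ & $t$ & $z_1,z_2$\\
(v) & both split $a$, feet alternating & $a$ & $x_1,x_2$ & $y_1,y_2$ & $z$
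\end{tabular}
\end{center}

\paragraph{Cases (i)--(iii)}
Here $U\setminus W$ is a sphere with holes $e_1,a,e_2,z$. The curve $s$ encloses $e_1$ and $a$, the curve $t$ encloses $a$ and $e_2$, and they meet twice. So $K$ is the fusion kernel \eqref{F}. In each of the three rows, $D_{e_1}$ and $D_{e_2}$ cancel from the ratio in \eqref{Kt}, leaving $D_aD_z/D_sD_t$. Hence
\begin{align}\label{KF}
K\simeq\sqrt{D_sD_t}\,\sixj{e_1}{a}{s}{e_2}{z}{t},\qquad
\tilde K\simeq\sqrt{D_aD_z}\,\sixj{e_1}{a}{s}{e_2}{z}{t}.
\end{align}
The labels $a$ and $z$ form a column, so $\tilde K$ is unitary by tetrahedral symmetry. The edge mode weights are exactly what is needed to move the measure from one column to another.

\paragraph{Cases (iv) and (v)}
These two cases are governed by a single function,
\begin{align}\label{G}
\mathcal G(p_1,p_2;p_3,p_4\,|\,s,t)=\int du\,D_u\,e^{2\pi ih_u}\sixj{p_1}{p_2}{s}{p_3}{p_4}{u}\sixj{p_1}{p_2}{t}{p_3}{p_4}{u}.
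\end{align}
In case (iv), $U\setminus W$ is again a four holed sphere. Both $s$ and $t$ enclose $a_1$ and $a_2$, but the two bands pass on opposite sides of the hole $z_1$. One is carried into the other by a Dehn twist about a curve $u$ that encloses $a_1$ and $z_1$ and meets $s$ twice. Fusing from $s$ to $u$, twisting, and fusing back gives
\begin{align}\label{Kiv}
K_{\rm(iv)}\simeq\sqrt{D_sD_t}\;\mathcal G(a_1,a_2;z_2,z_1\,|\,s,t).
\end{align}
In case (v), $U\setminus W$ is a torus with holes $a$ and $z$. The curves $x_1,x_2$ are meridians separating the holes, and $y_1,y_2$ are longitudes doing the same. We show in appendix \ref{app} that
\begin{align}\label{Kv}
K_{\rm(v)}\simeq\sqrt{D_{x_1}D_{x_2}D_{y_1}D_{y_2}}\;\mathcal G(x_1,x_2;y_2,y_1\,|\,a,z).
\end{align}
Depending on orientations, $\mathcal G$ may be replaced by its complex conjugate in either formula. This does not affect unitarity.

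Inserting the last two rows of the table into \eqref{Kt}, we find
\begin{align}
\tilde K_{\rm(iv)}&\simeq\sqrt{D_{a_1}D_{a_2}D_{z_1}D_{z_2}}\;\mathcal G(a_1,a_2;z_2,z_1\,|\,s,t),\label{Ktiv}\\
\tilde K_{\rm(v)}&\simeq\sqrt{D_aD_z}\;\mathcal G(x_1,x_2;y_2,y_1\,|\,a,z).
\end{align}
After renaming the labels, $\tilde K_{\rm(iv)}$ read from $a$ to $z$ is the crossing kernel $K_{\rm(v)}$, and $\tilde K_{\rm(v)}$ is the crossing kernel $K_{\rm(iv)}$. Crossing kernels are unitary, so both cases satisfy the criterion. This completes the derivation of \eqref{local}.

\paragraph{Wilson lines}
The argument extends to slices pierced by Wilson lines with fixed real labels. A puncture is then a leg of a pair of pants. It counts as a hole in the Euler characteristic, and a disk with one puncture is unstable. In section \ref{sec:reduce} there is one more kind of step, which pushes a curve across a puncture. When this step and another step touch a common curve, the square is of type (i) or (ii), with the puncture in the role of $e_1$ or $e_2$. Those labels are held fixed in \eqref{KF}, so the same unitarity applies.

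\section{Strong subadditivity and the QES formula}
\label{sec:SSA}

\subsection{From locality to strong subadditivity}

Let $X$ and $Y$ be in essential position, and let $\omega$ be a state with finite entropy on $W,X,Y$ and $U$. Applying \eqref{local} to $\rho_X$ gives $\Tr_{U\to Y}\rho_X=\rho_W$. Equivalently,
\begin{align}\label{key}
\tau_U(\eta^\dagger\rho_X\eta)=\tau_Y(\eta^\dagger\rho_W\eta)\qquad\text{for all }\eta\in\cM_Y .
\end{align}
We now follow the variational proof of the monotonicity of relative entropy \cite{Kosaki}. We spell it out because $\rho_X$ is not normalizable with respect to $\tau_U$.

Let $L^2(\cM_U)$ be the Hilbert space with inner product $\tau_U(\zeta_1^\dagger\zeta_2)$, and define $L^2(\cM_Y)$ similarly. On these spaces consider the positive operators
\begin{align}
\Delta_U\,\zeta=\rho_X\,\zeta\,\rho_U^{-1},\qquad \Delta_Y\,\zeta=\rho_W\,\zeta\,\rho_Y^{-1}.
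\end{align}
In each case we restrict to those $\zeta$ that are supported, on the right, on the support of the density matrix being inverted. Left and right multiplication commute and the entropies are finite, so
\begin{align}\label{logD}
-\big\langle\rho_U^{1/2},\log\Delta_U\,\rho_U^{1/2}\big\rangle&=\Sg(X)-\Sg(U),\nonumber\\
-\big\langle\rho_Y^{1/2},\log\Delta_Y\,\rho_Y^{1/2}\big\rangle&=\Sg(W)-\Sg(Y).
\end{align}
For $\lambda>0$, completing the square gives
\begin{align}\label{var}
g_U(\lambda)\equiv\big\langle\rho_U^{1/2},(\Delta_U+\lambda)^{-1}\rho_U^{1/2}\big\rangle
=\sup_\zeta\Big[2\,\mathrm{Re}\,\langle\rho_U^{1/2},\zeta\rangle-\lambda\|\zeta\|^2-\|\Delta_U^{1/2}\zeta\|^2\Big],
\end{align}
and we define $g_Y(\lambda)$ in the same way. Restrict the supremum to $\zeta=\eta\rho_U^{1/2}$ with $\eta\in\cM_Y$. For these vectors $\|\Delta_U^{1/2}\zeta\|^2\leq\tau_U(\eta^\dagger\rho_X\eta)$, so \eqref{key} implies
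\begin{align}\label{gU}
g_U(\lambda)\geq\sup_{\eta\in\cM_Y}\Big[2\,\mathrm{Re}\,\omega(\eta)-\lambda\,\omega(\eta^\dagger\eta)-\tau_Y(\eta^\dagger\rho_W\eta)\Big].
\end{align}

When $\eta$ is supported on the right on the support of $\rho_Y$, the bracket is the variational functional for $g_Y$, evaluated on $\zeta=\eta\rho_Y^{1/2}$. Vectors of this form suffice to reach the supremum. To see this, take any $\zeta$ on which the functional is finite. Truncate it with spectral projections, bounding $\rho_W$ above on its left and bounding $\rho_Y$ above and below on its right. The functional converges as the truncation is removed. On the truncated subspace $\Delta_Y$ and $\rho_Y^{-1/2}$ are bounded, and bounded operators are dense in $L^2$. So $\zeta$ is approximated by vectors $\eta\rho_Y^{1/2}$ with $\eta\in\cM_Y$.

We conclude that $g_U(\lambda)\geq g_Y(\lambda)$ for all $\lambda>0$. Using
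\begin{align}
-\log\Delta=\int_0^\infty d\lambda\left(\frac1{\Delta+\lambda}-\frac1{1+\lambda}\right)
\end{align}
in \eqref{logD}, we obtain $\Sg(X)-\Sg(U)\geq\Sg(W)-\Sg(Y)$. This is \eqref{SSA}.

\paragraph{Two related inequalities}
Suppose that the state is pure and that $X$ and $\bar Y$ are in essential position. Applying \eqref{SSA} to this pair gives weak monotonicity,
\begin{align}\label{WM}
\Sg(X)+\Sg(Y)\geq\Sg(X\setminus Y)+\Sg(Y\setminus X).
\end{align}
Locality also applies to one-shot entropies of the kind used in \cite{ALPW,CFW}. Define the conditional min-entropy by
\begin{align}
H_{\min}(U|X)=-\log\inf\{\tau_X(\sigma):\ \sigma\ \text{affiliated with }\cM_X,\ \rho_U\leq\sigma\}.
\end{align}
If $\rho_U\leq\sigma$, then \eqref{local} gives $\rho_Y\leq\Tr_{X\to W}\sigma$, and the last operator has trace $\tau_X(\sigma)$. Hence $H_{\min}(U|X)\leq H_{\min}(Y|W)$ for regions in essential position.

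\subsection{Minimal wedges}

Since $p$ measures the length of a geodesic, extremization within an isotopy class is already built into \eqref{Sgen}, as emphasized in \cite{BC2}. What remains of \eqref{QES} is a minimization over classes. We take this as the definition of $S_A$, and assume that all the entropies involved are finite.

Let $A$ and $B$ be unions of asymptotic boundaries, with minimizing regions $X$ and $Y$ that can be put in essential position. The regions $X\cap Y$ and $X\cup Y$ are candidates for $A\cap B$ and $A\cup B$. Therefore
\begin{align}\label{bdySSA}
S_A+S_B\;\geq\;\Sg(X\cap Y)+\Sg(X\cup Y)\;\geq\;S_{A\cap B}+S_{A\cup B}.
\end{align}
If $A\subset B$, the two ends of \eqref{bdySSA} are equal, so $X\cap Y$ and $X\cup Y$ are minimizers as well. When the minimizers are unique this gives $X\subset Y$, which is entanglement wedge nesting at finite $c$.

\paragraph{Boundary intervals}
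Now divide a boundary circle into $m$ intervals. The regulator at each entangling point extends into the bulk as an end of the world brane \cite{Wong,GHJ}. Following \cite{Wong}, we define the bulk theory by doubling across the branes. This turns the disk into a chiral theory on a sphere with $m$ holes, one for each interval. A chord between two branes doubles to a closed curve of twice its length, so $\log D_p$ again gives the length of the chord divided by $4G$. The case $m=2$ is the one treated in \cite{Wong}.

For a union of intervals $A$, the candidate wedges are bounded by non-crossing chords that pair up the endpoints of $A$. Let $S_A$ be the minimum of $\Sg$ over these wedges. Take any pure state, and let $A$ and $B$ have no common endpoints. We claim that
\begin{align}\label{intSSA}
S_A+S_B\geq S_{A\cap B}+S_{A\cup B}
\end{align}
holds exactly in $c$, with no further condition on the minimizers, whenever one of $A,B$ is a single interval or both consist of two intervals.

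Draw the chords of the minimizers $X$ and $Y$ as straight lines in the disk. They divide it into convex faces. A face that reaches the boundary circle contains a whole interval, so its double is stable. If every face of $X\cap Y$ and $\bar X\cap\bar Y$ is of this kind, then $X$ and $Y$ are in essential position. Moreover $X\cap Y$ and $X\cup Y$ are then candidate wedges, so \eqref{bdySSA} applies. The sides of any other face alternate between $\pd X$ and $\pd Y$, so such a face needs at least two chords from each. This settles the case of a single interval.

For two intervals each, an interior face exists only if both chords of $X$ cross both chords of $Y$. It is then a single quadrilateral, and there are three possibilities.
\begin{enumerate}
\item If it lies in $X\setminus Y$ or $Y\setminus X$, it is harmless and \eqref{bdySSA} applies.
\item If it lies in $X\cap Y$, then $X$ and $Y$ are crossing strips and $A\cap B=\emptyset$. The pair $X,\bar Y$ is in essential position, so \eqref{WM} holds. The regions $X\setminus Y$ and $Y\setminus X$ are disjoint and also in essential position. By \eqref{SSA}, the right side of \eqref{WM} is at least the entropy of their union, which is a candidate for $A\cup B$. This gives \eqref{intSSA}.
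\item If it lies in $\bar X\cap\bar Y$, we apply the previous case to the complements and use purity.
\end{enumerate}

\subsection{Why the topological condition is needed}

One might hope to remove the condition by deleting the unstable components of $X\cap Y$ from \eqref{SSA}. This fails for both kinds of component.

First let $\Sigma$ be an annulus, and let $X$ and $Y$ be its two collars, enlarged so that they overlap in an annulus. Deleting the overlap would give $2\Sg(X)\geq0$ in a pure state. But the differential entropy in \eqref{Sgen} tends to $-\infty$ as the wavefunction in $p$ is made narrow.

Next let $\Sigma$ have three boundaries, and let $X$ and $Y$ be collars of the first two, stretched so that they overlap in a disk. Deleting the disk would bound the entropy of the third collar by the sum of the other two. This is violated by a product state with large $p_3$, because the boundary lengths of a hyperbolic pair of pants obey no triangle inequality.

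\section{Extended TQFT and the uniqueness of the edge modes}
\label{sec:unique}

In \cite{MSW,Wong}, the edge modes are proposed to be the codimension two data of an extended TQFT. Wong pointed out that this requires one entanglement boundary condition to serve for all surfaces and all states, and offered the black hole and the single interval as evidence. Equation \eqref{local} is a sewing relation that expresses this requirement for crossing surfaces. Unlike shrinkability, it makes no reference to a Euclidean saddle. We now show that it determines the density of edge states by itself.

\subsection{Locality fixes the quantum dimension}

Replace $D_p$ in the traces \eqref{tau} by any continuous positive function $w_p=D_p\,e^{f(p)}$. The Hilbert space and the crossing kernels are left unchanged. Suppose that \eqref{local} still holds on a slice with four asymptotic boundaries, where configurations (i) and (iv) both occur. The computation of section \ref{sec:criterion} goes through with $w$ in place of $D$.

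In case (i), it shows that
\begin{align}
e^{[f(a)+f(z)-f(s)-f(t)]/2}\,\tilde K
\end{align}
must be an isometry, where $\tilde K$ is the unitary kernel in \eqref{KF}. As an operator equation this reads $\tilde K^\dagger e^{f}\tilde K=e^{f(s)+f(t)}e^{-f}$. Multiplying on the left by $\tilde K$ gives
\begin{align}
\big(e^{f(z)}-e^{f(s)+f(t)-f(a)}\big)\sixj{e_1}{a}{s}{e_2}{z}{t}=0 .
\end{align}
The $6j$ symbol is analytic and not identically zero, so it is nonzero on a dense set. Hence $f(a)+f(z)=f(s)+f(t)$ for all values of the labels, and $f$ is a constant.

In case (iv), $\pd W$ and $\pd U$ contain four curves in total, while $\pd X$ and $\pd Y$ contain two. A constant $f$ therefore multiplies the unitary kernel \eqref{Ktiv} by $e^f$, and the result is an isometry only if $f=0$. We conclude that
\begin{align}
w_p=4\sqrt2\,\sinh(2\pi bp)\sinh(2\pi b^{-1}p).
\end{align}
Locality thus fixes the coefficient $1/4G$ of the area term, all of its corrections in $b$, and the additive constant per curve. In particular \eqref{local} fails for $w_p=1$, that is, when no edge modes are included.

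\subsection{Comparison with compact Chern Simons theory}

For a compact gauge group, the analogue of \eqref{Sgen} is the topological entanglement entropy \cite{KP,DFLN}. When the theory has a lattice realization, strong subadditivity is inherited from the lattice, since the perimeter terms cancel. For crossing cuts on a torus, this leads to uncertainty relations between anyon charges \cite{ZGTOV,JKQ}. The derivation in section \ref{sec:local} replaces the lattice, which we do not have for the gravitational theory, by properties of the crossing kernels. One difference remains. In the compact theory a disk contributes the finite constant $\log S_{00}$. This has no counterpart in gravity, where the vacuum representation is absent from the spectrum.

Cases (iv) and (v) also show that the braiding of the edge modes is essential. If the twist $e^{2\pi ih_u}$ were removed from \eqref{G}, then $\mathcal G$ would be proportional to $\delta(s-t)$ and \eqref{Ktiv} would not be unitary. Thus locality relies on the unitarity of the modular $S$ kernel even when the slice has genus zero.

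\section{Conclusions}

We have extended the bulk interpretation \eqref{vN} of the generalized entropy from a single entangling surface to pairs of surfaces in essential position, in any state and on any fixed topology. The quantum group edge modes define a local partial trace, and $\dim_qp$ is the only density of edge states that does so. As a result, the sum of the area term and the bulk entropy is strongly subadditive at finite $G$, even though the areas being compared cannot be measured simultaneously.

\paragraph{Future directions}
We have not derived the minimization in \eqref{QES}, which presumably requires a sum over topologies or an average such as those in \cite{GHJ,BC2}. Nor have we shown that minimal wedges can always be put in essential position. Classically, deleting a disk from the overlap of two minimal wedges would lower the total area, so such disks do not occur. A quantitative version of this argument at finite $c$ would extend \eqref{intSSA} to arbitrary unions of intervals.

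The examples that violate the inequality for unstable overlaps are also suggestive. The first resolves $p$ more finely than the level spacing $1/D_p$ that a microscopic theory would have. It would be interesting to see whether a discrete spectrum removes that restriction. Finally, one would like to include light Wilson lines, for which the fusion kernel acquires discrete terms that are absent from our analysis.

\appendix
\section{The crossing kernel of the two holed torus}
\label{app}

Here we derive \eqref{Kv}. It says that one trivalent graph can be sliced in two ways, so it is implicit in the rules of Virasoro TQFT \cite{CEZ}. We obtain it directly from section \ref{sec:kernels}.

Take the torus $\mathbb C/(\mathbb Z+i\mathbb Z)$, with the hole $a$ at the origin and the hole $z$ at $\mu=(1+i)/2$. Let $x_2$ and $x_1$ be the vertical circles with real parts $1/4$ and $3/4$. Let $y_2$ and $y_1$ be the horizontal circles with imaginary parts $1/4$ and $3/4$. Finally, let $v$ be a curve surrounding the segment from $0$ to $\mu$. It is disjoint from $x_1$ and $y_1$, and it meets $x_2$ and $y_2$ twice each. We change basis in three moves,
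\begin{align}
(x_1,x_2)\;\longrightarrow\;(x_1,v)\;\longrightarrow\;(y_1,v)\;\longrightarrow\;(y_1,y_2).
\end{align}
The first and last moves are fusions \eqref{F}, on the spheres obtained by cutting along $x_1$ and $y_1$. The middle move is the modular transformation of the one holed torus bounded by $v$.

We must keep track of phases that depend on $v$, because $v$ will be integrated. In terms of conformal blocks, the fusion kernel is real when the separation of the two operators is measured along the direction of propagation. That direction is horizontal in the $x$ channel and vertical in the $y$ channel. The two OPE blocks therefore contain the factors $\mu^{h_v}$ and $(-i\mu)^{h_v}$, on the principal branch. They multiply torus one point blocks which, each in its own frame, are real and are related by the real kernel $\hat S$. So the middle move is $e^{\mp i\pi h_v/2}\hat S_{x_1y_1}[v]$, with a sign that depends on the orientation convention. This is \eqref{SF} or its complex conjugate. The two choices give complex conjugate answers, so we take the upper sign.

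Combining the three moves and inserting \eqref{SF}, we find
\begin{align}
K_{\rm(v)}\simeq\sqrt{D_{x_1}D_{x_2}D_{y_1}D_{y_2}}\int du\,D_u\,e^{2\pi ih_u}\int dv\,D_v
\sixj{x_1}{x_1}{v}{a}{z}{x_2}\sixj{a}{z}{v}{y_1}{y_1}{y_2}\sixj{y_1}{y_1}{v}{x_1}{x_1}{u}.
\end{align}
As is usual in Virasoro TQFT, we treat the kernel identities as identities of distributions, and do the $v$ integral before removing the regulator from the $u$ integral. Cases (i)--(iii) do not rely on this convention.

The $v$ integral is the pentagon \eqref{pent}, with $p_1=p_2=x_1$, $p_3=a$, $p_4=z$, $p_5=p_6=y_1$, $j=x_2$ and $k=y_2$. It equals
\begin{align}
\sixj{x_2}{y_2}{u}{y_1}{x_1}{z}\sixj{x_2}{y_2}{u}{y_1}{x_1}{a}
=\sixj{x_1}{x_2}{z}{y_2}{y_1}{u}\sixj{x_1}{x_2}{a}{y_2}{y_1}{u},
\end{align}
where we used tetrahedral symmetry. The remaining integral over $u$ is $\mathcal G(x_1,x_2;y_2,y_1\,|\,a,z)$, which gives \eqref{Kv}.

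\begin{thebibliography}{99}

\bibitem{RT} S.~Ryu and T.~Takayanagi, \emph{Holographic derivation of entanglement entropy from AdS/CFT}, hep-th/0603001.
\bibitem{HRT} V.~E.~Hubeny, M.~Rangamani and T.~Takayanagi, \emph{A covariant holographic entanglement entropy proposal}, arXiv:0705.0016.
\bibitem{FLM} T.~Faulkner, A.~Lewkowycz and J.~Maldacena, \emph{Quantum corrections to holographic entanglement entropy}, arXiv:1307.2892.
\bibitem{EW} N.~Engelhardt and A.~C.~Wall, \emph{Quantum extremal surfaces: holographic entanglement entropy beyond the classical regime}, arXiv:1408.3203.
\bibitem{MSW} T.~G.~Mertens, J.~Sim\'on and G.~Wong, \emph{A proposal for 3d quantum gravity and its bulk factorization}, arXiv:2210.14196.
\bibitem{Wong} G.~Wong, \emph{A note on the bulk interpretation of the quantum extremal surface formula}, arXiv:2212.03193.
\bibitem{HT} M.~Headrick and T.~Takayanagi, \emph{A holographic proof of the strong subadditivity of entanglement entropy}, arXiv:0704.3719.
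\bibitem{LR} E.~H.~Lieb and M.~B.~Ruskai, \emph{Proof of the strong subadditivity of quantum-mechanical entropy}, J.\ Math.\ Phys.\ \textbf{14} (1973) 1938.
\bibitem{MV} L.~McGough and H.~Verlinde, \emph{Bekenstein-Hawking entropy as topological entanglement entropy}, arXiv:1308.2342.
\bibitem{MW} T.~G.~Mertens and Q.-F.~Wu, \emph{Minimal factorization of Chern-Simons theory: gravitational anyonic edge modes}, arXiv:2505.00501.
\bibitem{BGJ} N.~Bao, H.~Geng and Y.~Jiang, \emph{Ryu-Takayanagi formula for multi-boundary black holes from 2D large-$c$ CFT ensemble}, arXiv:2504.12388.
\bibitem{GHJ} H.~Geng, L.-Y.~Hung and Y.~Jiang, \emph{It from ETH: multi-interval entanglement and replica wormholes from large-$c$ BCFT ensemble}, arXiv:2505.20385.
\bibitem{Lin} J.~Lin, \emph{Ryu-Takayanagi area from Virasoro modular data}, arXiv:2606.30723.
\bibitem{BC1} V.~Balasubramanian and C.~Cummings, \emph{Entanglement entropy in topological tensor networks}, arXiv:2609.10667.
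\bibitem{BC2} V.~Balasubramanian and C.~Cummings, \emph{Topological entanglement entropy in 3D gravity}, arXiv:2609.19247.
\bibitem{ASW} C.~Akers, R.~M.~Soni and A.~Y.~Wei, \emph{Multipartite edge modes and tensor networks}, arXiv:2404.03651.
\bibitem{SHRZ} A.~Sahu, J.~van der Heijden, M.~Van Raamsdonk and R.~Zibakhsh, \emph{Algebras for generalized entanglement wedges}, arXiv:2511.21852.
\bibitem{SHRZ2} A.~Sahu, J.~van der Heijden, M.~Van Raamsdonk and R.~Zibakhsh, \emph{Algebraic structure in holographic tensor networks}, arXiv:2610.00478.
\bibitem{CFW} X.~Cao, T.~Faulkner and Z.~Wang, \emph{Gravitational algebras with two areas}, arXiv:2512.04435.
\bibitem{Petz} D.~Petz, \emph{On certain properties of the relative entropy of states of operator algebras}, Math.\ Z.\ \textbf{206} (1991) 351.
\bibitem{GJL} L.~Gao, M.~Junge and N.~LaRacuente, \emph{Unifying entanglement with uncertainty via symmetries of observable algebras}, arXiv:1710.10038.
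\bibitem{Ocneanu} A.~Ocneanu, \emph{Quantized groups, string algebras and Galois theory for algebras}, in \emph{Operator Algebras and Applications, Vol.~2}, Cambridge University Press (1988).
\bibitem{Teschner} J.~Teschner, \emph{An analog of a modular functor from quantized Teichm\"uller theory}, math/0510174.
\bibitem{TV2} J.~Teschner and G.~S.~Vartanov, \emph{Supersymmetric gauge theories, quantization of moduli spaces of flat connections, and conformal field theory}, arXiv:1302.3454.
\bibitem{CEZ} S.~Collier, L.~Eberhardt and M.~Zhang, \emph{Solving 3d gravity with Virasoro TQFT}, arXiv:2304.13650.
\bibitem{PT} B.~Ponsot and J.~Teschner, \emph{Clebsch-Gordan and Racah-Wigner coefficients for a continuous series of representations of $U_q(sl(2,\mathbb R))$}, math/0007097.
\bibitem{TV1} J.~Teschner and G.~S.~Vartanov, \emph{$6j$ symbols for the modular double, quantum hyperbolic geometry, and supersymmetric gauge theories}, arXiv:1202.4698.
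\bibitem{Eberhardt} L.~Eberhardt, \emph{Notes on crossing transformations of Virasoro conformal blocks}, arXiv:2309.11540.
\bibitem{Hartman} T.~Hartman, \emph{Conformal Turaev-Viro theory}, arXiv:2507.11652.
\bibitem{LM} A.~Lewkowycz and J.~Maldacena, \emph{Generalized gravitational entropy}, arXiv:1304.4926.
\bibitem{DFLN} S.~Dong, E.~Fradkin, R.~G.~Leigh and S.~Nowling, \emph{Topological entanglement entropy in Chern-Simons theories and quantum Hall fluids}, arXiv:0802.3231.
\bibitem{Haagerup} U.~Haagerup, \emph{Operator valued weights in von Neumann algebras, I}, J.\ Funct.\ Anal.\ \textbf{32} (1979) 175.
\bibitem{Kosaki} H.~Kosaki, \emph{Relative entropy of states: a variational expression}, J.\ Operator Theory \textbf{16} (1986) 335.
\bibitem{ALPW} C.~Akers, A.~Levine, G.~Penington and E.~Wildenhain, \emph{One-shot holography}, arXiv:2307.13032.
\bibitem{KP} A.~Kitaev and J.~Preskill, \emph{Topological entanglement entropy}, hep-th/0510092.
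\bibitem{ZGTOV} Y.~Zhang, T.~Grover, A.~Turner, M.~Oshikawa and A.~Vishwanath, \emph{Quasi-particle statistics and braiding from ground state entanglement}, arXiv:1111.2342.
\bibitem{JKQ} C.-M.~Jian, I.~H.~Kim and X.-L.~Qi, \emph{Long-range mutual information and topological uncertainty principle}, arXiv:1508.07006.

\end{thebibliography}

\end{document}
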